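\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\od}{\overrightarrow{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{The asymptotic maximum oriented diameter of mixed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixed graph may have both undirected and directed edges. Let $g(d)$ be
the least number such that every strongly connected bridgeless mixed graph
of diameter $d$ has an orientation of diameter at most $g(d)$. It has been
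known since the work of Chung, Garey and Tarjan in 1985 that $g(d)$ grows
quadratically, but the best lower and upper bounds had leading
coefficients $1/2$ and $3$. We prove that
$g(d)=\tfrac58d^2+O(d\log d)$. The optimal coefficient is thus strictly
larger than the value $1/2$ recently established for undirected graphs.
An orientation meeting our upper bound can be computed in polynomial time.
\end{abstract}

\section{Introduction}

Each edge of a \emph{mixed graph} is either undirected or directed, and
directed edges are also called \emph{arcs}. Our mixed graphs are finite
and loopless, and may have parallel edges. A \emph{step} is an edge
together with a permitted direction of traversal, so an arc gives one step
and an undirected edge gives two. We write $(u,w)$ for a step from $u$ to
$w$, the edge being understood. Walks and paths are made of steps, and
$\dist_G(x,y)$ is the length of a shortest path from $x$ to $y$.
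Distances from or to a vertex set, or a subgraph, are minima over its
vertices. The \emph{diameter} $\diam(G)$ is the largest distance from one
vertex to another, and $G$ is \emph{strong} if this is finite.
A \emph{bridge} is an edge whose deletion disconnects the underlying
undirected graph.

An \emph{orientation} of $G$ gives each undirected edge a direction and
leaves the arcs unchanged. Generalizing a theorem of Robbins~\cite{R39},
Boesch and Tindell~\cite{BT80} showed that a mixed graph has a strong
orientation precisely when it is strong and bridgeless. The
\emph{oriented diameter} $\od(G)$ of such a graph is the least diameter of
an orientation. For an integer $d\ge1$, put
\[
 g(d)=\max\{\od(G):G\text{ is a strong bridgeless mixed graph and }
 \diam(G)=d\},
\]
and let $f(d)$ be the corresponding maximum over simple undirected graphs.

Chv\'atal and Thomassen~\cite{CT78} placed $f(d)$ between
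$\tfrac12d^2+O(d)$ and $2d^2+2d$. Their lower bound was recently shown to
be asymptotically correct by Ai, Feng, Lei and Ren~\cite{AFLR26} and by
Chen, Lin, Wang and Zheng~\cite{CLWZ26}. In a joint paper~\cite{ACF26},
the two groups went on to prove $f(d)=\tfrac12d^2+d+O(1)$.

Much less was known for mixed graphs. Define the radius as the least $r$
for which some vertex has distance at most $r$ both to and from every
vertex. Chung, Garey and Tarjan~\cite{CGT85} showed that a strong
bridgeless mixed graph of radius $r$ has an orientation of radius at most
$4r^2+4r$, which gives $g(d)\le8d^2+8d$. Babu, Benson and
Rajendraprasad~\cite{BBR23} lowered the radius bound to
$\tfrac32r^2+r+1$ (see also~\cite{LDLGZ24}) and deduced
\[
 g(d)\le3d^2+2d+2.
\]
Their mixed examples improve on the undirected ones only in the linear
term, so the leading coefficient of $g(d)$ remained between $\tfrac12$
and $3$. We show that it is $\tfrac58$.

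\begin{theorem}\label{thm:main}
Every strong bridgeless mixed graph $G$ of diameter $d\ge1$ has a strong
orientation $\vec G$ with
\[
 \diam(\vec G)\le\tfrac58d^2+30d\lceil\log_2d\rceil+17d.
\]
\end{theorem}

Proposition~\ref{prop:lower} gives the matching lower bound
$g(d)\ge\tfrac58d^2-3$, even for mixed graphs without parallel edges.

The proof of Theorem~\ref{thm:main} builds on the main idea
of~\cite{AFLR26}. Before orienting the graph level by level, one orients
a core whose diameter is negligible compared with $d^2$, and which is so
central that the journey out of it and the journey back together take
only about $d$ steps. Oriented cores were used earlier in~\cite{BBRV21}.
The core in~\cite{AFLR26} is within distance $\lfloor d/2\rfloor$ of every
vertex. In a mixed graph the two journeys may have very different
lengths, and we control their sum. For a nonempty vertex set $X$ and a
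step $s=(u,w)$, let
\[
 \lambda_X(s)=\dist_G(X,u)+1+\dist_G(w,X),\qquad
 \Lambda(X)=\max_s\lambda_X(s).
\]
We call $\Lambda(X)$ the \emph{span} of $X$, and use the same notation for
a subgraph or a single vertex. A vertex has span at most $2d+1$, while the
undirected core just described has span at most $d+1$. The next theorem
is its counterpart for mixed graphs.

\begin{theorem}\label{thm:core}
Every strong mixed graph of diameter $d\ge1$ has a subgraph $K$ with a
strong orientation $\vec K$ such that
\[
 \Lambda(K)\le d+2\qquad\text{and}\qquad
 \diam(\vec K)\le30d\lceil\log_2d\rceil.
\]
Here $K$ may be a single vertex.
\end{theorem}

In~\cite{AFLR26} the core is a union of fundamental cycles selected by a
Helly argument. Such cycles need not be traversable in a mixed graph, so
a different construction is required. We start from a vertex of minimum
span and repeatedly halve the amount by which the span exceeds $d+1$, at
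a cost of $O(d)$ each time. Each halving uses an outward forest on one
side of a distance threshold and an inward forest on the other, a device
that appears for undirected graphs in~\cite{CLWZ26,ACF26}.

The coefficient $\tfrac58$ comes from extending the orientation of the
core. As in~\cite{CT78}, we add ears to absorb one distance level after
another. In an undirected graph each level adds two ear lengths to the
diameter bound. The method of~\cite{BBR23}, which orients an outward tree
and then an inward tree, adds three. We retain that asymmetric order, but
show that two consecutive levels can be absorbed for five ear lengths in
total.

The extension is carried out in Section~\ref{sec:extension}.
Theorems~\ref{thm:core} and~\ref{thm:main} are proved in
Section~\ref{sec:core}, and the lower bound in Section~\ref{sec:lower}.
The only external result used in these proofs is the theorem of Boesch
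and Tindell.

\section{Extending an orientation of a mixed graph}\label{sec:extension}

This section is devoted to the following lemma.

\begin{lemma}[Extension from a core]\label{lem:extension}
Let $G$ be a strong bridgeless mixed graph with at least two vertices, and
let $K$ be a nonempty subgraph of span at most $\Lambda$. Any strong
orientation $\vec K$ of $K$ is contained in a strong orientation $\vec G$
of $G$ with
\[
 \diam(\vec G)\le\diam(\vec K)+\tfrac58\Lambda^2+4\Lambda.
\]
\end{lemma}

\subsection{Hinges and delays}

Contract $V(K)$ to a vertex $z$ and delete the loops. The resulting mixed
graph is strong and bridgeless, and we work in it until the last paragraph
of this section. Put
\[
 a(v)=\dist(z,v),\qquad b(v)=\dist(v,z),\qquad \sigma(v)=a(v)+b(v).
\]
Every step $s=(u,w)$ has $\lambda(s):=a(u)+1+b(w)\le\Lambda$, and hence
$\sigma\le\Lambda$. The \emph{level} of $v$ is $\min\{a(v),b(v)\}$.

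Fix a spanning tree $T^+$ of shortest paths from $z$ and a spanning tree
$T^-$ of shortest paths to $z$. For $v\ne z$, let $p^\pm(v)$ be the parent
of $v$ in $T^\pm$ and $e^\pm(v)$ the tree edge joining them. Since
$b(p^+(v))\le b(v)+1$, we have $\sigma(p^+(v))\le\sigma(v)$.
Call $v$ a \emph{hinge} if $e^+(v)=e^-(v)$. This edge is then undirected;
we call it the \emph{stem} of $v$ and denote its other end by $p(v)$.
The level of $p(v)$ is one less than that of $v$.

An edge of both trees which is not a stem has the form $e^-(u)=e^+(w)$
with $u\ne w$, so both trees traverse it from $u$ to $w$. We can therefore
orient all undirected edges except the stems so that both trees remain
usable. This changes neither $a$, $b$ nor the underlying graph. From now
on, the stems are the only undirected edges.

A \emph{state} is a vertex set $X\ni z$ together with an orientation of
the stems having both ends in $X$. It is a \emph{$j$-state} if it contains
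all vertices of level less than $j$. When a state is enlarged, the old
directions are kept, and new stems for which we prescribe no direction
are oriented arbitrarily. The arcs and the oriented stems form a digraph
$D$, and a walk in $D$ is said to be \emph{directed}. The \emph{delays}
of a vertex are
\[
 \alpha(v)=\dist_D(z,v)-a(v),\qquad \beta(v)=\dist_D(v,z)-b(v).
\]
They never increase when the state is enlarged.

For a step $s=(u,w)$, let $W(s)$ be the closed walk of length $\lambda(s)$
formed by the \emph{descent} $T^+[z,u]$, the step $s$ and the
\emph{ascent} $T^-[w,z]$. A segment of $W(s)$ from $v$ to $v'$ has length
at most $\lambda(s)-a(v)-b(v')$. If the segment is directed, it follows
that
\begin{equation}\label{eq:delay}
 \alpha(v')\le\alpha(v)+\lambda(s)-\sigma(v'),\qquad
 \beta(v)\le\beta(v')+\lambda(s)-\sigma(v).
\end{equation}
Moreover, a directed path from $v$ to $v'$ gives
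$\alpha(v')\le\alpha(v)$ if it follows $T^+$ away from $z$, and
$\beta(v)\le\beta(v')$ if it follows $T^-$ towards $z$.

In the lemmas below, $j\ge1$ and $L\ge\max\{0,\Lambda-2j\}$. Thus
$\lambda(s)-\sigma(v)\le L$ for every step $s$ and every vertex $v$
outside a $j$-state.

Let $X$ be a $j$-state. For $v\notin X$, let $C_X^\pm(v)$ be the vertex set
of the component of $T^\pm-X$ containing $v$. A hinge $x\notin X$ of level
$j$ has $p(x)\in X$, so it is the vertex nearest to $z$ in both of its
components. An \emph{entrance} of $x$ is a step $(u,w)$, not along the
stem of $x$, with
\[
 u\notin C_X^+(x)\qquad\text{and}\qquad w\in C_X^-(x).
\]
We say that $x$ is \emph{$X$-open} if it has an entrance, and
\emph{$X$-closed} otherwise. These terms are used only for hinges outside
$X$.

\begin{lemma}[Entrances and exits]\label{lem:exit}
Let $X$ be a $j$-state and let $x\notin X$ be a hinge of level $j$. Write
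$C^\pm=C_X^\pm(x)$.
\begin{enumerate}
\item[(a)] If $x$ is $X$-open, then some entrance $(u,w)$ has
$T^-[w,x]$ contained in $C^+$. Also, $x$ is $X'$-open for every state
$X'\supseteq X$ with $x\notin X'$.
\item[(b)] If $x$ is $X$-closed, then $C^-\subseteq C^+$. Also, there is a
step $s=(u,w)$, not along the stem of $x$, such that $T^+[x,u]$ is
contained in $C^-$, $w\notin C^-$, and
\begin{equation}\label{eq:exit}
 \lambda(s)\le\sigma(v)\qquad\text{for all }v\in C^+\setminus C^-.
\end{equation}
We call such a step an \emph{$X$-exit} of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take an entrance $(u,w)$ with $b(w)$ minimum. A vertex $w'$ of
$T^-[w,x]$ outside $C^+$ would give an entrance $(w',p^-(w'))$
contradicting this choice. If $T^-[w,x]$ avoids $X'$, then $(u,w)$ is an
entrance relative to $X'$. Otherwise the step of this path leaving its
last vertex in $X'$ is one.

(b) For $v\in C^-\setminus\{x\}$, the step $(v,p^-(v))$ is not an
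entrance, so $v\in C^+$. Suppose that $C^+\ne C^-$. Choose
$w\in C^+\setminus C^-$ with $\sigma(w)$ minimum and, subject to this,
with $a(w)$ minimum. By the monotonicity of $\sigma$ along $T^+$, the path
$T^+[x,p^+(w)]$ lies in $C^-$. The step $s$ into $w$ along $e^+(w)$ has
$\lambda(s)=\sigma(w)$, and so is an exit. Now suppose that $C^+=C^-$.
As the stem of $x$ is not a bridge, another edge has exactly one end in
this set. It cannot be traversed inwards, so it is an arc leaving the
set, and it gives an exit.
\end{proof}

\subsection{Incoming and outgoing ears}

An \emph{$X$-return} of a vertex $v\notin X$ is a directed segment of some
$W(s)$ which starts at $v$, ends on the ascent at a vertex of $X$, and has
no other vertex in $X$.

\begin{lemma}[Incoming ears]\label{lem:in}
Let $X$ be a $j$-state with $\alpha\le A$ on $X$, in which every vertex of
level $j-1$ has $\alpha\le A-L$ or $\beta\le B'$. Let $N$ be the set of
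non-hinges $v$ of level $j$ with $b(v)=j$. There is a state
$X'\supseteq X$, containing $N$ and all $X$-open hinges of level $j$, such
that
\begin{enumerate}
\item[(i)] $\alpha\le A+L$ on $X'$, and $\alpha\le A$ on $N$;
\item[(ii)] every vertex of $X'\setminus X$ has $\beta\le B'+2L$ or has an
$X$-return ending at a vertex of level less than $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $v\in N\setminus X$, take the part of $T^+[z,v]$ that starts at
its last vertex in $X$. Direct these paths away from $z$ and add their
vertices to $X$, obtaining a state $X_0$. The new vertices have
$\alpha\le A$, and the arcs $e^-(v)$ complete the returns required in
(ii). Write $C^\pm$ for $C^\pm_{X_0}$. By Lemma~\ref{lem:exit}(a), it
remains to absorb the $X_0$-open hinges of level $j$.

For each such hinge $x$, choose an entrance $s_x=(u_x,w_x)$ as in
Lemma~\ref{lem:exit}(a). Let $E_x$ be the segment of $W(s_x)$ from the
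last vertex of $X_0$ on the descent to the vertex $p(x)$ on the ascent.
Its internal vertices on the ascent lie in $C^+(x)$. Those on the descent,
if any, lie in the different component $C^+(u_x)$. Hence $E_x$ is a path
or a cycle, and none of its stems is oriented yet.

Define a digraph $\Gamma$ on these hinges by putting $y\to x$ when
$u_x\in C^+(y)$. In that case $E_x$ begins with the step $(p(y),y)$. The
digraph $\Gamma$ has no loops and all its in-degrees are at most one, so
each component is an out-tree or a directed cycle with out-trees attached.
We partition its vertices into parts of three kinds:
\begin{itemize}
\item single vertices of in-degree zero in $\Gamma$;
\item out-stars with at least one leaf;
\item paths $x_1\to x_2\to x_3$ with $\alpha(p(x_1))\le A-L$ or
$\beta(p(x_3))\le B'$.
\end{itemize}
In a component, measure depth from the root or the cycle. While a vertex
of depth at least two remains, take a deepest one, and remove the star
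formed by its in-neighbour $y$ and the remaining out-neighbours of $y$.
An out-tree is reduced to its root or to a star. Any other component is
reduced to a cycle, possibly with pendant leaves. If there are such
leaves, make each cycle vertex carrying one the center of a star. The
other cycle vertices form directed paths, each following a center.
If such a path has odd order, give its first vertex to that center. Split
what remains into consecutive pairs. An even cycle without leaves also
splits into pairs. On an odd cycle without leaves, pick any vertex $x$.
Take the three-vertex path starting at $x$ if $\alpha(p(x))\le A-L$, and
the one ending at $x$ otherwise, and split the rest into pairs.

We use the ear $E_x$ when $x$ is a single vertex, a leaf of a star, or one
of $x_2,x_3$ in a three-vertex path. In the first two cases, no other ear
in use meets $C^+(x)$, while every step of $E_x$ after the descent has an
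end in $C^+(x)$. These ears can therefore share only edges of their
descents, which they traverse in the same direction. Direct all of them
and add their vertices. By~\eqref{eq:delay}, the new vertices have
$\alpha\le A+L$, and each has a return along its ear.

For a part $x_1\to x_2\to x_3$, the sets $C^+(x_1),C^+(x_2),C^+(x_3)$
contain all internal vertices of $E_{x_2}$ and $E_{x_3}$, and meet no other
ear in use. Both ears contain $x_2$, only the first contains $x_1$, and
only the second contains $x_3$.

If $\alpha(p(x_1))\le A-L$, direct $E_{x_2}$, so that its vertices have
$\alpha\le A$. Then direct the part of $E_{x_3}$ that starts at its last
internal vertex on $E_{x_2}$. All vertices added in this way have
$\alpha\le A+L$ and a return to $p(x_2)$ or $p(x_3)$.

Otherwise $\beta(p(x_3))\le B'$. Direct $E_{x_3}$, so that its internal
vertices have $\beta\le B'+L$. Then direct $E_{x_2}$ up to its first
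internal vertex on $E_{x_3}$. By~\eqref{eq:delay}, all vertices added have
$\alpha\le A+L$ and $\beta\le B'+2L$. In both cases $x_1,x_2,x_3$ are
absorbed.
\end{proof}

\begin{lemma}[Outgoing ears]\label{lem:out}
Let $X\subseteq X'$ be $j$-states. Let $Y$ be a set of vertices of level
$j$ outside $X'$, each of which is an $X$-closed hinge or a non-hinge $y$
with $a(y)=j$. For a hinge $y\in Y$, let $s_y$ be an $X$-exit and put
$R_y=C_X^-(y)$. For a non-hinge, let $s_y$ be the step along $e^+(y)$ and
put $R_y=\varnothing$. Let $F_y$ be the segment of $W(s_y)$ which begins
with the step into $y$ along $e^+(y)$ and stops at the next vertex $t_y$
of $X'$.

All the walks $F_y$ can be directed simultaneously and added to $X'$.
Afterwards $\alpha(y)\le\alpha(p^+(y))$, and every internal vertex $v$ of
$F_y$ satisfies $\alpha(v)\le\alpha(p^+(y))+L$ and
\[
 \beta(v)\le
 \begin{cases}
  \beta(t_y)+\lambda(s_y)-2j&\text{if }v\in R_y,\\
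  \beta(t_y)&\text{otherwise.}
 \end{cases}
\]
\end{lemma}
\begin{proof}
Write $s_y=(u,w)$. We first check that $w\notin R_{y'}$ for every hinge
$y'\in Y$. For $y'=y$ this holds by the definition of an exit. Let
$y'\ne y$. If $y$ is a hinge then $u\in C_X^+(y)$, and otherwise $u\in X$
and $s_y$ follows an arc. In both cases $u\notin C_X^+(y')$ and $s_y$ does
not use the stem of $y'$. Since $y'$ has no entrance, $w\notin R_{y'}$.

Consequently, the vertices of $F_y$ on the ascent lie in none of the sets
$R_{y'}$. Those on the descent, apart from the first, lie in $R_y$. Thus
$F_y$ is a path or a cycle, and it avoids $R_{y'}$ for $y'\ne y$. Every
stem that it uses before the ascent has an end in $R_y$. Two of the walks
can therefore share a stem only on their ascents, where their directions
agree. Each of their edges has an end outside $X'$, so none of their stems
is oriented yet. The bounds follow from~\eqref{eq:delay} and the sentence
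after it, since $\sigma(v)\ge2j$.
\end{proof}

\subsection{Absorbing two levels}

Lemmas~\ref{lem:in} and~\ref{lem:out} together absorb one level, adding
$L$ to the bound on $\alpha$ and $2L$ to the bound on $\beta$. The second
$L$ in the latter bound is needed only behind a closed hinge. At such a
hinge the bound on $\alpha$ has not grown, and we spend this saving at the
next level.

\begin{lemma}[Two levels for five ear lengths]\label{lem:two}
Let $X$ be a $j$-state with $\alpha\le A$ and $\beta\le B$ on $X$, in which
every vertex of level $j-1$ has $\alpha\le A-L$ or $\beta\le B-L$. Then $X$
can be enlarged to a $(j+2)$-state on which
\[
 \alpha\le A+2L\qquad\text{and}\qquad\beta\le B+3L,
\]
and in which every vertex of level $j+1$ has $\alpha\le A+L$ or
$\beta\le B+2L$.
\end{lemma}
\begin{proof}
\emph{Level $j$.}
Apply Lemma~\ref{lem:in} with $B'=B-L$. By~\eqref{eq:delay}, the resulting
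state $X_1$ has $\alpha\le A+L$ and $\beta\le B+L$. Apply
Lemma~\ref{lem:out} to $X\subseteq X_1$ and the set $Y$ of all vertices of
level $j$ outside $X_1$. This gives a $(j+1)$-state $X_2$. For each hinge
$x\in Y$, put
\[
 R_x=C_X^-(x),\qquad S_x=C_X^+(x),\qquad \lambda_x=\lambda(s_x),
\]
and let $R$ and $S$ be the unions of the sets $R_x$ and $S_x$. We have
$R_x\subseteq S_x$ and $2j\le\lambda_x\le\Lambda$. On $X_2$,
\begin{equation}\label{eq:first}
 \alpha\le A+L,\qquad
 \beta\le B+L\ \text{ outside }R,\qquad
 \beta\le B+L+\lambda_x-2j\ \text{ in }R_x.
\end{equation}
In particular, $\beta\le B+2L$ on $X_2$. We record four facts.

\smallskip
(F1) \emph{Every vertex $v$ of level $j$ has $\alpha(v)\le A$ or
$\beta(v)\le B$.}
If $v$ is a hinge, its stem has an end in $X$ and is now oriented.
Otherwise $e^+(v)$ is an arc from $X$ or $e^-(v)$ is an arc to $X$. In
each case $v$ inherits one of the two bounds from a parent in $X$.

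\smallskip
(F2) \emph{Every vertex $v\in S$ of level $j$ has $\alpha(v)\le A$.}
Let $v\in S_x$. For $v=x$, use Lemma~\ref{lem:out}. Otherwise
$p^+(v)\in S_x$, so $v$ is a non-hinge with $a(v)>j=b(v)$, and
Lemma~\ref{lem:in}(i) applies.

\smallskip
(F3) \emph{If a segment of some $W(s)$ avoids $X$ and ends in $R_x$, then
it starts in $S_x$.}
Trace the segment backwards. On the ascent it stays in $R_x$. If it
contains $s=(u,w)$, then $w\in R_x$, and $s$ does not use the stem of $x$
because $p(x)\in X$. Hence $u\in S_x$, as $x$ is $X$-closed. On the
descent it stays in $S_x$.

\smallskip
(F4) \emph{If $v$ has an $X_2$-return in a later state, then
$\beta(v)\le B+3L$. If also $v\notin R$, then $\beta(v)\le B+2L$.}
Let the return end at $t$. Then $\beta(v)\le\beta(t)+L$, which
by~\eqref{eq:first} suffices unless $v\notin R$ and $t\in R_x$ for some
$x$. In that case $v\in S_x\setminus R_x$ by (F3), so
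$\sigma(v)\ge\lambda_x$ by~\eqref{eq:exit}. Now~\eqref{eq:delay} gives
\[
 \beta(v)\le(B+L+\lambda_x-2j)+(\Lambda-\lambda_x)\le B+2L.
\]

\emph{Level $j+1$.}
We make three enlargements, using the preceding lemmas with $j+1$ in place
of $j$ and with the same $L$.

First apply Lemma~\ref{lem:out}, with both states equal to $X_2$, to the
$X_2$-closed hinges $y$ of level $j+1$ with $p(y)\in S$. Call the new
state $X_3$. By (F2), we still have $\alpha\le A+L$ on $X_3$. Each walk
$F_y$ ends on its ascent, so each new vertex has an $X_2$-return.

Next apply Lemma~\ref{lem:in} to $X_3$, with $A+L$ in place of $A$ and
with $B'=B$. Its hypothesis holds by (F1). The resulting state $X_4$ has
$\alpha\le A+2L$. An $X_3$-return ending at level at most $j$ is an
$X_2$-return. Hence~\eqref{eq:first} and (F4) show that
\begin{equation}\label{eq:second}
 \beta\le B+3L\ \text{ on }X_4,\qquad
 \beta\le B+2L\ \text{ on }X_4\setminus R.
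\end{equation}

A hinge $y\notin X_4$ of level $j+1$ is $X_3$-closed, and therefore
$X_2$-closed by Lemma~\ref{lem:exit}(a). It was not absorbed into $X_3$,
so $p(y)\notin S$. Finally, apply Lemma~\ref{lem:out} to
$X_2\subseteq X_4$ and all vertices of level $j+1$ outside $X_4$. Each
walk $F_y$ starts in $X_2$, so its internal vertices have
$\alpha\le A+2L$. If $y$ is not a hinge, they have
$\beta\le\beta(t_y)\le B+3L$. If $y$ is a hinge, then $t_y\notin R$.
Indeed, $t_y\in R_x$ would give $y\in S_x\setminus\{x\}$ by (F3), and
thus $p(y)\in S_x$. By~\eqref{eq:second}, the internal vertices of $F_y$
have $\beta\le\beta(t_y)+L\le B+3L$.

We have reached a $(j+2)$-state with the stated bounds. The assertion
about level $j+1$ follows by the argument for (F1), since $\alpha\le A+L$
and $\beta\le B+2L$ on $X_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
Start with the $1$-state $\{z\}$ and $A=B=\Lambda$. Apply
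Lemma~\ref{lem:two} for $j=1,3,5,\ldots$ with
$L=L_j=\max\{0,\Lambda-2j\}$, until all vertices are absorbed. Since
$L_{j+2}\le L_j$, each application supplies the hypothesis of the next.
If $m$ of the numbers $L_1,L_3,\ldots$ are positive, their sum is
$m\Lambda-2m^2\le\Lambda^2/8$. As $a,b\le\Lambda$, the final orientation
$D$ satisfies
\[
 \dist_D(z,v)\le\tfrac14\Lambda^2+2\Lambda,\qquad
 \dist_D(v,z)\le\tfrac38\Lambda^2+2\Lambda
\]
for every vertex $v$.

Now undo the contraction, keep $\vec K$, and orient any other undirected
edges within $V(K)$ arbitrarily. The two displayed bounds become bounds on
distances from and to $V(K)$. Joining the corresponding paths inside
$\vec K$ proves the lemma.
\end{proof}

\section{Construction of a core of small span}\label{sec:core}

Let $G$ be a strong mixed graph of diameter $d\ge1$, and fix a vertex $c$
for which $\Lambda(c)$ is minimum. All distances in this section are taken
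in $G$ unless an orientation is mentioned. For every nonempty set $X$,
vertex $y$ and step $s$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
 \lambda_X(s)\le\lambda_y(s)+\dist(X,y)+\dist(y,X).
\end{equation}

In the next two subsections, $K$ is a subgraph containing $c$ with a
strong orientation $\vec K$, and $k\ge1$ is an integer such that
\begin{equation}\label{eq:excess}
 M:=\Lambda(K)\ge d+1+2k.
\end{equation}
Since $M\le2d+1$, we have $d\ge2k\ge2$. Our aim is to reduce the span to
$M-k$. Put $a(v)=\dist(K,v)$ and $\sigma(v)=a(v)+\dist(v,K)$. Call a step
$s$ \emph{long} if $\lambda_K(s)>M-k$, and choose a long step
$s_0=(u_0,w_0)$ with $a(u_0)$ maximum.

\subsection{Bridges near the core}

For each step $s=(u,w)$, fix shortest paths
\[
 P_s\text{ from }K\text{ to }u,\quad
 Q_s\text{ from }w\text{ to }K,\quad
 P'_s\text{ from }w_0\text{ to }u,\quad
 Q'_s\text{ from }w\text{ to }u_0.
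\]
Write $P_0=P_{s_0}$ and $Q_0=Q_{s_0}$. Identifying a step with its edge,
define the subgraphs
\[
 H_0=K\cup P_0\cup s_0\cup Q_0,\qquad
 H_s=H_0\cup P_s\cup s\cup Q_s\cup P'_s\cup Q'_s
\]
of $G$. They are strong, so their bridges are undirected edges.

Let $f_1,\ldots,f_m$ be the edges of $P_0$ which are bridges of $H_0$, in
their order on $P_0$, and let $P_0$ traverse $f_i$ from $x_i$ to $y_i$.
Possibly $m=0$. Put $x_{m+1}=u_0$. When $f_i$ is a bridge of one of our
subgraphs, its \emph{near side} is the one containing $K$ and $x_i$. The
\emph{far side} contains $y_i$ and $u_0$.

\begin{lemma}[The sides of a bridge]\label{lem:sides}
If $f_i$ is a bridge of $H_s$, then one of the following holds.
\begin{enumerate}
\item[(i)] $\lambda_{x_i}(s)\le2$ and $\lambda_{y_i}(s)\le2$.
\item[(ii)] $\lambda_{y_i}(s)=\lambda_K(s)-\sigma(y_i)$.
\item[(iii)] The path $Q'_s$ contains $x_i$. Moreover,
$\lambda_{y_i}(s)+\lambda_{y_i}(s_0)\le2d+2$ unless $s_0$ uses $f_i$.
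\end{enumerate}
\end{lemma}
\begin{proof}
If $s=(u,w)$ uses $f_i$, then (i) holds. If $u$ and $w$ are both on the far
side, then the shortest paths $P_s$ and $Q_s$ pass through $y_i$, giving
(ii). Suppose that both are on the near side. Then $Q'_s$ uses $f_i$.
Unless $s_0$ uses $f_i$, the vertex $w_0$ is on the far side, so $P'_s$
uses $f_i$ too. Splitting these two paths at $y_i$ gives
\[
 \dist(w,y_i)+\dist(y_i,u_0)\le d,\qquad
 \dist(w_0,y_i)+\dist(y_i,u)\le d,
\]
and (iii) follows by addition.
\end{proof}

The choice of $c$ enters only in the next proof. It prevents $K$ from
being separated from the middle of $G$ by a long chain of the edges $f_i$.

\begin{lemma}[Crossing the first bridges]\label{lem:connect}
The orientation $\vec K$ extends to a strong orientation $\vec K_1$ of a
subgraph $K_1$ with at most $12d$ edges outside $K$ such that, for every
step $s$, either $\lambda_{K_1}(s)\le M-k$ or $Q'_s$ meets $K_1$.
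\end{lemma}
\begin{proof}
As in Section~\ref{sec:extension}, $\sigma$ is nondecreasing along $P_0$.
Let $h$ be the number of indices $i$ with $\sigma(y_i)\le k+1$. We claim
that there is a step $s_1$ such that none of $f_1,\ldots,f_h$ is a bridge
of $H_{s_1}$.

Suppose not, so that $h\ge1$, and let $i\le h$. The step $s_0$ does not use
$f_i$, for otherwise~\eqref{eq:triangle} would give
$\lambda_K(s_0)\le k+3\le M-k$. Hence $w_0$ is on the far side of $f_i$ in
$H_0$, and both $P_0$ and $Q_0$ contain $y_i$. On each of them, $y_1$ lies
between $y_i$ and the end in $K$. As they are shortest paths and
$\sigma(y_1)\ge2$,
\begin{gather*}
 \lambda_{y_i}(s_0)=\lambda_K(s_0)-\sigma(y_i)\ge M-2k,\\
 \dist(y_1,y_i)+\dist(y_i,y_1)=\sigma(y_i)-\sigma(y_1)\le k-1.
\end{gather*}
Given any step $s$, choose $i\le h$ such that $f_i$ is a bridge of $H_s$.
By~\eqref{eq:triangle},
\[
 \lambda_{y_1}(s)\le\lambda_{y_i}(s)+\sigma(y_i)-\sigma(y_1).
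\]
In case (i) of Lemma~\ref{lem:sides}, the right-hand side is at most
$k+1$. In case (ii), it equals $\lambda_K(s)-\sigma(y_1)\le M-2$. In case
(iii), it is at most
\[
 2d+2-(M-2k)+(k-1)\le M-k-1
\]
by~\eqref{eq:excess}. Thus $\Lambda(y_1)<M$. But $c\in V(K)$ implies
$M\le\Lambda(c)$, contrary to the choice of $c$. This proves the claim.

For each step $s$, let $n(s)$ be the least $i>h$ for which $f_i$ is a
bridge of $H_s$, or $m+1$ if there is no such index. Choose $s_2$ with
$n(s_2)$ maximum, and put $H=H_{s_1}\cup H_{s_2}$. The number of edges of
$H$ outside $K$ is at most
\[
 (2d+1)+2(4d+1)\le12d.
\]
Delete the bridges of $H$, none of which is in $K$, and let $K_1$ be the
component containing $K$. It is bridgeless. It is also strong, since a
path of $H$ between two of its vertices cannot use a bridge. Contracting
$V(K)$ preserves both properties, so the theorem of Boesch and Tindell
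gives a strong orientation of the contracted graph. Together with
$\vec K$, and arbitrary directions on the other undirected edges of $K_1$
within $V(K)$, this yields a strong orientation $\vec K_1$.

No edge of $P_0$ before $x_{n(s_2)}$ is a bridge of $H$, because each is a
non-bridge in $H_0$, $H_{s_1}$ or $H_{s_2}$. Hence $x_{n(s)}\in V(K_1)$ for
every step $s$. If $n(s)=m+1$, then $Q'_s$ ends in $K_1$. Otherwise apply
Lemma~\ref{lem:sides} with $i=n(s)$, noting that $\sigma(y_i)\ge k+2$. In
case (i), $\lambda_{K_1}(s)\le2\le M-k$. In case (ii),
\[
 \lambda_{K_1}(s)\le\lambda_{y_i}(s)+2\le M-k.
\]
In case (iii), $Q'_s$ meets $K_1$ at $x_i$.
\end{proof}

\subsection{Reducing the span}

\begin{lemma}[A reduction step]\label{lem:halve}
The orientation $\vec K$ extends to a strong orientation $\vec K_2$ of a
subgraph $K_2$ with
\[
 \Lambda(K_2)\le M-k\qquad\text{and}\qquad
 \diam(\vec K_2)\le\diam(\vec K)+30d.
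\]
\end{lemma}
\begin{proof}
Take $\vec K_1$ from Lemma~\ref{lem:connect}, and put $U=\{v:a(v)\le k\}$.
Let $s=(u,w)$ be a step with $\lambda_{K_1}(s)>M-k$. Then $s$ is long and
$Q'_s$ meets $K_1$. Follow $P_s$, then $s$, and then $Q'_s$ up to its first
vertex in $K_1$. This walk starts in $U$ and has length at most $2d+1$.
Consider its last visit to $U$, and let $v_s$ be the vertex visited.

If this visit occurs on $Q'_s$, then the choice of $s_0$ gives
\[
 \dist(w,v_s)\le d-\dist(v_s,u_0)\le d-a(u_0)+k\le d-a(u)+k.
\]
Hence $a(u)+1+\dist(w,v_s)\le d+1+k\le M-k$. Otherwise the visit occurs on
$P_s$, and the next vertex of the walk is outside $U$. Then $a(v_s)=k$ and
$\dist(v_s,u)=a(u)-k$. In both cases,
\begin{equation}\label{eq:gain}
 \lambda_{V(K)\cup\{v_s\}}(s)\le M-k.
\end{equation}

Let $N$ be the set of vertices $v_s$ lying outside $K_1$. We attach them
using two forests. First take a forest of shortest paths from $V(K)$. For
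each $v\in N$, keep the part of its path that starts at the last vertex in
$K_1$, and direct it towards $v$. These paths have length at most $k$ and
lie in $U$.

Next allow only steps that end outside $U$. With such steps, every
$v\in N$ can reach $K_1$ in at most $2d+1$ moves. Take a forest of shortest
paths to $V(K_1)$ for this restricted set of steps. Keep the paths that
start in $N$, and direct them towards $K_1$.

Every edge kept from the second forest has an end outside $U$, so the two
families of paths share no edge. Every kept edge has an end outside $K_1$,
so neither family conflicts with $\vec K_1$. Let $\vec K_2$ be the union of
$\vec K_1$ and both families. It contains every $v_s$, and
so~\eqref{eq:gain} gives $\Lambda(K_2)\le M-k$.

Each new vertex lies on a directed walk of length at most $k+2d+1\le3d$
with both ends in $K_1$. In $\vec K_1$, all distances from and to $V(K)$
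are at most $12d$. Thus in $\vec K_2$ they are at most $15d$, which proves
that $\vec K_2$ is strong and has the stated diameter.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Begin with $K=\{c\}$, and let $\Delta=\Lambda(K)-d-1$, so that
$\Delta\le d$. As long as $\Delta\ge2$, apply Lemma~\ref{lem:halve} with
$k=\lfloor\Delta/2\rfloor$. The new subgraph still contains $c$, and its
value of $\Delta$ is at most $\lceil\Delta/2\rceil$. After at most
$\lceil\log_2d\rceil$ applications, $\Delta\le1$ and hence
$\Lambda(K)\le d+2$. Each application adds at most $30d$ to the diameter
of the orientation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:extension} with $\Lambda=d+2$ and the subgraph given by
Theorem~\ref{thm:core}. The resulting orientation has diameter at most
\[
 30d\lceil\log_2d\rceil+\tfrac58(d+2)^2+4(d+2)
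 =\tfrac58d^2+30d\lceil\log_2d\rceil+\tfrac{13}2d+\tfrac{21}2.
\]
The last two terms add up to at most $17d$.
\end{proof}

\begin{remark}\label{rem:algorithm}
The orientation can be found in polynomial time. Spans, delays and all
the paths and forests above are obtained by breadth-first search. The
vertex $c$, the steps $s_0,s_1,s_2$, and the entrances and exits are found
by trying every vertex or step. The strong orientation needed in
Lemma~\ref{lem:connect} is produced by the algorithm of Chung, Garey and
Tarjan~\cite{CGT85}. The partition in Lemma~\ref{lem:in} is constructed
greedily, and there are $O(d)$ rounds in all.
\end{remark}

\section{Sharpness of the coefficient \texorpdfstring{$5/8$}{5/8}}
\label{sec:lower}

We now construct mixed graphs in which every two levels do cost five ear
lengths. The recursion follows the pattern of Chv\'atal and
Thomassen~\cite{CT78}. Placing two one-way paths in series, so that no
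direction of the edge at their junction suits both, is an idea of Babu,
Benson and Rajendraprasad~\cite{BBR23}. We arrange three such
configurations cyclically, one level below the root.

Let $J_0$ be a single vertex and $J_1$ an undirected triangle, each with a
chosen root. For $r\ge2$, put $\ell=2r-3$. A \emph{link} from $u$ to $v$ is
a path of length $\ell$ with new internal vertices, whose middle edge is an
arc pointing towards $v$ and whose other edges are undirected. Take a root
$z$ and vertices $x_i,p_i,q_i,t_i$ for $i\in\mathbb Z_3$. For each $i$, add
the undirected edges
\[
 zx_i,\qquad x_ip_i,\qquad x_{i+1}q_i,\qquad x_{i+1}t_i,
\]
a link from $p_i$ to $q_i$, and a link from $q_i$ to $t_i$. Call this mixed
graph the \emph{frame}. To obtain $J_r$, identify each of the six vertices
$p_i,t_i$ with the root of its own copy of $J_{r-2}$.

\begin{lemma}\label{lem:rooted}
The mixed graph $J_r$ is strong and bridgeless. Its root $z$ satisfies
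$\dist(z,v)=\dist(v,z)\le r$ for every vertex $v$, with equality for some
$v$. Every strong orientation $D$ of $J_r$ has a vertex $v$ with
\[
 \dist_D(z,v)+\dist_D(v,z)\ge\tfrac52r(r+1)-2.
\]
\end{lemma}
\begin{proof}
The cases $r=0,1$ are clear, and we proceed by induction. The undirected
edges of $J_r$ form a connected spanning subgraph in which every vertex is
within distance $r$ of $z$, and both ends of each arc are at distance
exactly $r$. The arcs therefore shorten no path from or to $z$, which
gives strong connectivity and the distance assertions. In the underlying
graph, the cycles $zx_ip_i\cdots q_ix_{i+1}z$ and
$x_{i+1}q_i\cdots t_ix_{i+1}$ cover the edges of the frame, so $J_r$ is
bridgeless.

Let $D$ be a strong orientation. Each attached copy meets the frame in one
vertex, so the frame and the copies are all strongly oriented, and their
internal distances agree with those in $D$. A vertex of degree two in the
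frame has one incoming and one outgoing frame edge. Hence each link is
directed along its arc, and $x_i\to p_i$ and $t_i\to x_{i+1}$ for all $i$.
In particular, a directed path which starts at $x_i$ and avoids $z$ cannot
reach $x_{i+2}$ before $x_{i+1}$, and it needs at least $\ell+2$ steps to
reach $x_{i+1}$.

Of the three edges at $z$, either exactly one leaves $z$ or exactly one
enters it. By symmetry, let this edge be $zx_0$. In the first case,
\[
 \dist_D(z,x_2)\ge1+2(\ell+2),\qquad \dist_D(x_0,z)\ge(\ell+2)+1.
\]
In the second,
\[
 \dist_D(z,x_0)\ge1+(\ell+2),\qquad \dist_D(x_1,z)\ge2(\ell+2)+1.
\]
So there is always an index $i$ with
$\dist_D(z,x_i)+\dist_D(x_{i+1},z)\ge3\ell+8$.

Put $y=p_i$ if $x_{i+1}\to q_i$, and $y=t_i$ if $q_i\to x_{i+1}$. Let $P$
be the directed path $x_ip_i\cdots q_i\cdots t_ix_{i+1}$, of length
$2\ell+2$. For either choice of $y$, every directed path from $z$ to $y$
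ends with $P[x_i,y]$, and every directed path from $y$ to $z$ begins with
$P[y,x_{i+1}]$. Consequently,
\[
 \dist_D(z,y)+\dist_D(y,z)\ge5\ell+10=10r-5.
\]
Take the vertex $v$ supplied by induction in the copy rooted at $y$. All
paths between $z$ and $v$ pass through $y$, so
\[
 \dist_D(z,v)+\dist_D(v,z)
 \ge10r-5+\tfrac52(r-2)(r-1)-2=\tfrac52r(r+1)-2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
For each integer $d\ge1$, some strong bridgeless mixed graph $G_d$ without
parallel edges satisfies
\[
 \diam(G_d)=d,\qquad \od(G_d)\ge\tfrac58d^2-3.
\]
\end{proposition}
\begin{proof}
Put $r=\lfloor d/2\rfloor$, and join two copies of $J_r$ at a common root
$z$. If $d$ is odd, also attach an undirected cycle of length $2r+3$ at
$z$. By Lemma~\ref{lem:rooted}, the resulting graph $G_d$ is strong and
bridgeless and has diameter $d$.

In a strong orientation $D$ of $G_d$, both copies are strongly oriented.
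Let $v$ and $v'$ be vertices given by Lemma~\ref{lem:rooted}, one in each
copy. Every path between them contains $z$, so
\[
 \dist_D(v,v')+\dist_D(v',v)\ge5r(r+1)-4.
\]
One of these distances is at least
$\tfrac52r(r+1)-2\ge\tfrac58(d^2-1)-2$.
\end{proof}

\begin{corollary}\label{cor:asymptotic}
For all integers $d\ge1$,
\[
 \tfrac58d^2-3\le g(d)\le\tfrac58d^2+30d\lceil\log_2d\rceil+17d.
\]
In particular,
\[
 \lim_{d\to\infty}\frac{g(d)}{d^2}=\frac58.
\]
\end{corollary}
\begin{proof}
The lower bound is Proposition~\ref{prop:lower}, and the upper bound is
Theorem~\ref{thm:main}.
\end{proof}

Since $f(d)=\tfrac12d^2+O(d)$, prescribing the directions of some edges
raises the worst oriented diameter by a factor tending to $\tfrac54$. We
have not determined the order of $g(d)-\tfrac58d^2$. The logarithm enters
only through Theorem~\ref{thm:core}, so a core of span $d+O(1)$ with an
orientation of diameter $O(d)$ would give $g(d)=\tfrac58d^2+O(d)$.

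\section*{Declaration on the use of artificial intelligence}

This manuscript, including its proofs, was prepared by Claude, an AI
system developed by Anthropic. The proofs have not been checked by
computer.

\end{document}
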